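\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XC}{\widehat{X}^{n}}
\newcommand{\law}{\stackrel{\mathcal{L}}{\longrightarrow}}

\begin{document}

\title{\bf Exact rate and barrier of convergence of the Crank--Nicolson scheme for SDEs driven by a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Crank--Nicolson scheme for equations in $\R^d$, with drift, driven by a scalar fractional Brownian motion with Hurst index $H<1/2$. There are three cases. If $H>1/6$, the error multiplied by $n^{3H-1/2}$ converges in law to a mixed Gaussian process. For general coefficients, this was known only for $H>1/4$. If $H=1/6$, the scheme converges in law to the solution of a different equation, which contains an independent Brownian motion, provided that this solution does not explode. If $H<1/6$, the law of the scheme becomes invariant under the flow of an explicit vector field, provided that this field is complete. In dimension one, unless the noise is additive or inactive, the scheme converges to the solution if and only if $H>1/6$.
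\end{abstract}

\section{Introduction}

Let $B=(B_t,\,t\in[0,1])$ be a real fractional Brownian motion (fBm) with Hurst index $H\in(0,1/2)$. Thus $B$ is continuous, centered and Gaussian, with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. We consider the equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(X_s)\,d^\circ B_s+\int_0^tb(X_s)\,ds,\qquad t\in[0,1],
\end{equation}
with $x_0\in\R^d$. \emph{Throughout the paper, $\sigma,b:\R^d\to\R^d$ are $\mathcal C^\infty$ and globally Lipschitz.} We assume neither boundedness nor ellipticity. The equation is understood in the sense of Doss and Sussmann \cite{D,S}.

\begin{definition}
Let $(\phi_y)_{y\in\R}$ be the flow of $\sigma$. For a vector field $f$, put
$$f^*(x,y)=\phi_y'(x)^{-1}f(\phi_y(x)),$$
where a prime denotes the Jacobian matrix in $x$. The solution of (\ref{sde}) is
\begin{equation}\label{ds}
X_t=\phi_{B_t}(A_t),\qquad \dot A_t=b^*(A_t,B_t),\qquad A_0=x_0 .
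\end{equation}
\end{definition}

The field $b^*$ is smooth and grows at most linearly in $x$, locally uniformly in $y$. So $X$ is well defined for every $H$, and it depends continuously on the path $B$. It is the solution used in \cite{NN,Nag,AN,U}.

Put $t_k=k/n$ and $\Delta_k=B_{t_{k+1}}-B_{t_k}$. The Crank--Nicolson scheme is given by $\XC_0=x_0$,
\begin{equation}\label{cn}
\XC_{t_{k+1}}=\XC_{t_k}+\frac{\sigma(\XC_{t_k})+\sigma(\XC_{t_{k+1}})}2\,\Delta_k+\frac{b(\XC_{t_k})+b(\XC_{t_{k+1}})}{2n},
\end{equation}
and $\XC_t=\XC_{[nt]/n}$. Let $L$ be a Lipschitz constant for $\sigma$ and $b$. Equation (\ref{cn}) has a unique solution when $L(|\Delta_k|+1/n)\le1$. Almost surely, this holds for all $k$ once $n$ is large. At a step where it fails, we leave the scheme unchanged.

Neuenkirch and Nourdin \cite{NN} studied (\ref{cn}) for $d=1$ and $b=0$. They obtained the exact rate $n^{1/2-3H}$ for $H>1/6$ when $\sigma^2$ is a polynomial of degree at most two. For general bounded $\sigma$ they proved an upper bound when $H>1/3$, and they left the exact rate open. For $H>1/3$, this rate was established by Naganuma \cite{Nag} without drift, and by Aida and Naganuma \cite{AN} with drift. The best result known to us is that of Ueda \cite{U}, which covers $d=1$ and $H>1/4$. For $1/6<H\le1/4$, that paper lists both the error distribution and the convergence itself as unsolved. Nourdin \cite{No} showed that $1/6$ is the barrier of convergence for quadratic $\sigma^2$, and asked for the barrier in general. With several driving fBms the rates are different \cite{HLN}, and we do not treat that problem.

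Here we cover all $H\in(0,1/2)$. The behavior of the scheme is governed by the vector field
\begin{equation}\label{V}
V=\tfrac1{12}(\sigma'\sigma)'\sigma,\qquad\mbox{that is, } V=\tfrac1{24}\,\sigma\,(\sigma^2)''\ \mbox{ if } d=1 .
\end{equation}
Let $W$ be a standard Brownian motion independent of $B$, and let $\kappa>0$ be the constant (\ref{kappa}). We obtain the following results; precise statements are in Section 3.
\begin{description}
\item[(i)] If $1/6<H<1/2$, then, as processes,
$$n^{3H-1/2}\big[\XC_t-X_{[nt]/n}\big]\law\kappa\,J_t\int_0^tJ_s^{-1}V(X_s)\,dW_s,\qquad J_t=\frac{\partial X_t}{\partial x_0}.$$
\item[(ii)] If $H=1/6$, then $\XC$ converges in law to the solution of
\begin{equation}\label{crit}
dY_t=\sigma(Y_t)\,d^\circ B_t+b(Y_t)\,dt+\kappa V(Y_t)\circ dW_t,\qquad Y_0=x_0,
\end{equation}
if this solution does not explode.
\item[(iii)] If $H<1/6$ and $V$ is complete, the law of $\XC_t$ becomes invariant under the flow of $V$. For $d=1$, the scheme concentrates near the zeros of $V$ or escapes to infinity.
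\item[(iv)] If $H\le1/6$, then $\XC_t$ stays away from $X_t$ on the event $\{V(X_t)\ne0\}$. No further assumption is needed. This answers the question of \cite{No}.
\end{description}

As in the analysis of the Euler scheme in \cite{NN}, we work in the coordinates (\ref{ds}). We expand each step around the midpoint value of $B$. The classical symmetry of the trapezoidal rule \cite{HLW} then removes the term of order $\Delta_k^4$, whose sum does not vanish for $H\le1/4$. What remains is a discrete flow driven by odd variations with midpoint weights. We estimate these variations by the method of \cite{NoNu,BNN,NZ}, and the flow by a sewing argument in the manner of Davie \cite{Da} and Bailleul \cite{Ba}; see also \cite{CG,LT}. The driving fields commute to leading order, so no iterated sums have to be estimated, even for $H\le1/6$. An extra Brownian motion at $H=1/6$ was found for trapezoidal Riemann sums in \cite{NRS}, and (ii) is the counterpart of that result for equations.

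Section 2 collects the Gaussian tools. Section 3 contains the results, and the four theorems are proved in Section 4.

\section{Malliavin calculus and cubic variation of the fBm}

We follow \cite{Nu}. Let $\HH$ be the Hilbert space of $B$, and $f\mapsto B(f)$ the isometry with $B({\bf 1}_{[0,t]})=B_t$. Let $D$ be the Malliavin derivative, $D_f$ the derivative in the direction $f$, and $\delta^r$ the $r$-fold divergence. The norms of $L^p(\Omega)$ and $\mathbb D^{r,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{r,p}$. Put $\FF_t=\sigma(B_s,\,s\le t)$.

Let $\mathrm{He}_q$ be the monic Hermite polynomials. If $e\in\HH$ is a unit vector and $u\in\mathbb D^\infty$, then \cite[Lemma 2.1]{NoNu}
\begin{equation}\label{ibp}
u\,\mathrm{He}_q(B(e))=\sum_{r=0}^q\binom qr\delta^r\big((D_e^{q-r}u)\,e^{\otimes r}\big).
\end{equation}
Meyer's inequality \cite[Proposition 1.5.7]{Nu} states that $\delta^r$ is bounded from $\mathbb D^{r,p}(\HH^{\otimes r})$ to $L^p(\Omega)$ for $p>1$.

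Write $\xi_k=n^H\Delta_k=B(e_k)$. Then $\langle e_k,e_l\rangle=\rho(k-l)$, where
$$2\rho(k)=|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}.$$
As $H<1/2$, we have $\rho(k)<0$ for $k\neq0$, and $\sum_{k\ne0}|\rho(k)|=1$. In particular
\begin{equation}\label{kappa}
\kappa^2:=6\sum_{k\in\mathbb Z}\rho(k)^3\in(0,\infty).
\end{equation}
We use the following consequence of the theorems of Breuer--Major \cite{BM} and Peccati--Tudor \cite{PT}; see also \cite{NN,NZ}.

\begin{prop}\label{clt}
The finite-dimensional distributions of $\big(B_t,\,n^{-1/2}\sum_{k<[nt]}\xi_k^3\big)$ converge to those of $(B_t,\kappa W_t)$.
\end{prop}

We also need two lemmas.

\begin{lemma}\label{meyer}
Let $r\ge1$ and $p\ge2$. If $|\langle f_k,f_l\rangle|\le|\rho(k-l)|$ for all $k,l$ in a finite set $I$, then
$$\Big\|\delta^r\Big(\sum_{k\in I}v_kf_k^{\otimes r}\Big)\Big\|_p\le c_{r,p}\,(\#I)^{1/2}\max_k\|v_k\|_{r,p}.$$
\end{lemma}
\begin{proof}
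For $0\le a\le r$,
$$\Big\|\sum_kD^av_k\otimes f_k^{\otimes r}\Big\|^2\le\sum_{k,l}\|D^av_k\|\,\|D^av_l\|\,|\rho(k-l)|\le2\sum_k\|D^av_k\|^2 .$$
Take the $L^{p/2}$ norm and apply Meyer's inequality.
\end{proof}

\begin{lemma}\label{indep}
Let $I=\{i,\dots,i+\ell-1\}$. There is a random variable $\Sigma$, independent of $\FF_{t_i}$, such that $\|\ell^{-1/2}\sum_{k\in I}\xi_k^3-\Sigma\|_2\to0$ as $\ell\to\infty$, uniformly in $i$ and $n$. In particular $\Sigma\law{\rm N}(0,\kappa^2)$.
\end{lemma}
\begin{proof}
Let $\pi$ be the orthogonal projection onto the closed span of $\{{\bf 1}_{[0,s]},\,s\le t_i\}$, and put $\bar e_k=e_k-\pi e_k$. Then $\Sigma=\ell^{-1/2}\delta^3(\sum_k\bar e_k^{\otimes3})$ is independent of $\FF_{t_i}$. By the Mandelbrot--Van Ness representation,
$$\|\pi e_k\|^2=\big\|\E[\xi_k|\FF_{t_i}]\big\|_2^2\le c\int_{k-i}^\infty\big((u+1)^{H-1/2}-u^{H-1/2}\big)^2du .$$
Hence $\sum_k\|\pi e_k\|^2=o(\ell)$. Replace the three tensor factors one at a time, and use that $\id-\pi$ is a contraction. This gives
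$$\Big\|\sum_k(e_k^{\otimes3}-\bar e_k^{\otimes3})\Big\|^2\le9\Big\|\sum_k\pi e_k\otimes e_k\otimes e_k\Big\|^2\le18\sum_k\|\pi e_k\|^2=o(\ell).$$
Finally, $\xi_k^3=\delta^3(e_k^{\otimes3})+3\xi_k$ and $\|\sum_k\xi_k\|_2=\ell^H=o(\ell^{1/2})$. The last assertion follows from Proposition \ref{clt} and stationarity.
\end{proof}

\section{Exact rate and barrier of convergence}

Convergence in law of a pair $(B,Z^n)$ refers to the space $\mathcal C([0,1])\times\mathcal D([0,1];\R^d)$, with the Skorohod topology on the second factor. Integrals against $W$ are taken conditionally on $B$.

\subsection{The case $1/6<H<1/2$}

\begin{theorem}\label{thm1}
Let $1/6<H<1/2$ and $J_t=\partial X_t/\partial x_0$. Then, as $n\to\infty$,
$$\Big(B,\ n^{3H-1/2}\big[\XC-X_{[n\,\cdot]/n}\big]\Big)\law(B,U),\qquad U_t=\kappa\,J_t\int_0^tJ_s^{-1}V(X_s)\,dW_s .$$
In particular, $n^{3H-1/2}\max_k|\XC_{t_k}-X_{t_k}|\law\sup_t|U_t|$.
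\end{theorem}

\begin{remark}
If $d=1$ and $b=0$, then $J_tJ_s^{-1}\sigma(X_s)=\sigma(X_t)$, so that
$$U_t=\frac\kappa{24}\,\sigma(X_t)\int_0^t(\sigma^2)''(X_s)\,dW_s .$$
For $\sigma^2(x)=a_2x^2+a_1x+a_0$, this is $\kappa a_2\sigma(X_t)W_t/12$, the limit found in \cite{NN}. The value of the variance constant printed there should be replaced by (\ref{kappa}).
\end{remark}

\subsection{The case $H=1/6$}

We give a meaning to (\ref{crit}) as in (\ref{ds}). Its solution is $Y_t=\phi_{B_t}(\mathcal A_t)$, where $\mathcal A_0=x_0$ and $\mathcal A$ solves the It\^o equation
\begin{equation}\label{ito}
d\mathcal A_t=\Big(b^*+\frac{\kappa^2}2(V^*)'V^*\Big)(\mathcal A_t,B_t)\,dt+\kappa V^*(\mathcal A_t,B_t)\,dW_t .
\end{equation}

\begin{theorem}\label{thm2}
Let $H=1/6$, and assume that the solution of (\ref{ito}) does not explode on $[0,1]$. Then $(B,\XC)\law(B,Y)$.
\end{theorem}

\begin{remark}
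There is no explosion if $\sigma$ and its first three derivatives are bounded, if $\sigma$ is affine, or if $d=1$ and $\sigma^2$ is quadratic. In each case the coefficients of (\ref{ito}) grow at most linearly.
\end{remark}

\subsection{The case $H<1/6$}

Here the cubic variation is already of order one after $n^{6H}=o(n)$ steps. During this time $B$ hardly moves, and the scheme performs a Brownian motion along the orbits of $V$.

\begin{theorem}\label{thm3}
Let $H<1/6$ and $t\in(0,1]$. Assume that $V$ is complete, with flow $\psi$. Then, for all $s\in\R$ and all continuous $g$ with compact support,
$$\E\,g\big(\psi_s(\XC_t)\big)-\E\,g(\XC_t)\longrightarrow0 .$$
If $d=1$, then $P(\XC_t\in K)\to0$ for every compact set $K\subset\{V\ne0\}$.
\end{theorem}

\begin{remark}
Let $d=1$ and let $b$ be arbitrary. For $\sigma(x)=\sqrt{1+x^2}$, we get $|\XC_t|\to\infty$ in probability. For $\sigma(x)=\sqrt{2+\sin x}$, every vague limit point of the law of $\XC_t$ is carried by $\pi\mathbb Z$. We do not determine how the mass is divided among the zeros of $V$ and infinity.
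\end{remark}

\subsection{The barrier of convergence}

\begin{theorem}\label{thm4}
Let $H\le1/6$ and $t\in(0,1]$. Then
$$\lim_{\eps\to0}\limsup_{n\to\infty}P\big(|\XC_t-X_t|\le\eps,\ V(X_t)\ne0\big)=0 .$$
\end{theorem}

In dimension one, $V(X_t)$ vanishes almost surely only in trivial cases.

\begin{corollary}
Let $d=1$ and $t\in(0,1]$, and let $x(\cdot)$ solve $\dot x=b(x)$, $x(0)=x_0$. Assume that $\sigma$ is not constant and does not vanish identically on $x([0,t])$. Then $\XC_t\to X_t$ in probability if and only if $H>1/6$. In that case $P(U_t\neq0)>0$, so the rate in Theorem \ref{thm1} is exact.
\end{corollary}
\begin{proof}
Given $B$, the variable $U_t$ is Gaussian, and its variance is positive if $V(X_t)\neq0$. By Theorems \ref{thm1} and \ref{thm4}, it is therefore enough to show that $P(V(X_t)\ne0)>0$.

Choose $s<t$ with $\sigma(x(s))\ne0$. Let $\mathcal O$ be the component of $\{\sigma\ne0\}$ that contains $x(s)$. Given $z\in\mathcal O$, let $\gamma:[s,t]\to\mathcal O$ be the affine path from $x(s)$ to $z$. Define $w=0$ on $[0,s]$ and $\dot w=(\dot\gamma-b(\gamma))/\sigma(\gamma)$ on $[s,t]$. The solution driven by $w$ equals $z$ at time $t$. The solution depends continuously on the driving path, and the law of $B$ has full support among continuous paths starting at $0$. Hence $\mathcal O$ lies in the support of $X_t$.

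Suppose that $V(X_t)=0$ a.s. Then $\sigma^2$ is affine on $\mathcal O$. At a finite endpoint of $\mathcal O$, both $\sigma^2$ and $(\sigma^2)'$ would vanish, which would force $\sigma=0$ on $\mathcal O$. So $\mathcal O=\R$. Then $\sigma^2$ is affine and positive on $\R$, hence constant. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm4}}

We denote by $c$ deterministic constants, and by $C_n$ positive random variables that form a sequence bounded in probability. They may change from line to line, but do not depend on the indices, blocks and levels used below. We write $o(1)$ for a quantity that tends to $0$ in probability as $n\to\infty$, all other parameters being fixed.

For a function $f$ on $\R^d$, let $|f|_a$ be the sum of the supremum norms of its derivatives of orders $0,\dots,a$. Put $[f,g]=g'f-f'g$ and $\bar B_k=(B_{t_k}+B_{t_{k+1}})/2$. Let $\omega_n$ be the largest oscillation of $B$ on an interval $[t_k,t_{k+1}]$. Then $\omega_n\le C_nn^{-H+\eps}$ for every $\eps>0$.

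For $L(|u|+|v|)\le1$, define the diffeomorphism
$$\Psi_{u,v}=\big(\id-\tfrac12(u\sigma+vb)\big)^{-1}\circ\big(\id+\tfrac12(u\sigma+vb)\big).$$
It is smooth in $(x,u,v)$, and $\Psi_{-u,-v}=\Psi_{u,v}^{-1}$. Outside an event of vanishing probability, which we discard, the $k$-th step of the scheme is $\Psi_{\Delta_k,1/n}$.

\medskip\noindent{\bf Truncation.}
Multiply $\sigma$ and $b$ by a smooth compactly supported function equal to $1$ on $\mathcal B_R=\{|x|<R\}$. We use two facts.
\begin{itemize}
\item A piece of trajectory of the truncated scheme that stays in $\mathcal B_R$ is also one of the original scheme. A piece of trajectory is determined by its first value, and also by its last.
\item On the event
$$\Omega_R=\big\{|\phi_y(A_t)|<R-1\mbox{ for all }t\in[0,1],\ |y|\le\|B\|_\infty\big\},$$
truncation does not change $A$, $X$, $V^*(A,B)$ or $U$. Moreover $P(\Omega_R)\to1$ as $R\to\infty$. The same holds for $\mathcal A$ and $Y$, with $\mathcal A$ in place of $A$ in the definition of $\Omega_R$.
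\end{itemize}
Suppose that Theorem \ref{thm1} or \ref{thm2} holds for the truncated coefficients. Then the probability that the truncated scheme leaves $\mathcal B_R$ has upper limit at most $P(\Omega_R^c)$. Letting $R\to\infty$ gives the theorem for the original coefficients. For Theorems \ref{thm3} and \ref{thm4}, we remove the truncation in the course of the proof.

\emph{Until further notice, $\sigma$ and $b$ have compact support.} The fields $b^*$, $V^*$ and the field $F$ below then vanish for $x$ outside a fixed ball. They are only evaluated at $|y|\le\|B\|_\infty$. When proving bounds in probability or convergence in law, we may therefore treat them as compactly supported in $y$ too.

\medskip
We first expand one step of the scheme.

\begin{lemma}\label{step}
Let $\Theta_{y,u,v}=\phi_{-y-u/2}\circ\Psi_{u,v}\circ\phi_{y-u/2}$. There is a smooth field $F(x,y)$ such that, with $z=(vb^*+u^3V^*+u^5F)(\cdot,y)$,
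$$\big|\Theta_{y,u,v}-\id-z-\tfrac12z'z\big|_1\le c\,(|u|^7+|v|u^2+v^2),$$
locally uniformly in $y$.
\end{lemma}
\begin{proof}
By the error formula for the trapezoidal rule,
$$\phi_u=\id+\tfrac u2(\sigma+\sigma\circ\phi_u)-\tfrac{u^3}{12}\,\partial_u^3\phi_u|_{u=0}+O(u^4).$$
Hence $\Psi_{u,0}=\phi_u+u^3V+O(u^4)$. Also $\Psi_{0,v}=\id+vb+O(v^2)$. So, up to $O(|u|^7+|v|u^2+v^2)$ in $\mathcal C^1$, Taylor's formula gives
$$\Theta_{y,u,v}=\id+vb^*+uv\,a+u^3V^*+u^4a_4+u^5F+u^6a_6$$
with smooth fields $a,a_4,F,a_6$. The identity $\Theta_{y,-u,-v}\circ\Theta_{y,u,v}=\id$ now yields
$$2uv\,a+2u^4a_4+u^6\big(2a_6-(V^*)'V^*\big)=0 .$$
Thus $a=a_4=0$ and $a_6=\frac12(V^*)'V^*$. Finally, $z'z=u^6(V^*)'V^*$ up to the same error.
\end{proof}

Put $A^n_k=\phi_{-B_{t_k}}(\XC_{t_k})$ and $\Theta_k=\Theta_{\bar B_k,\Delta_k,1/n}$. Then $A^n_{k+1}=\Theta_k(A^n_k)$, and
\begin{equation}\label{theta}
\Theta_k=\id+z_k+\tfrac12z_k'z_k+r_k,\qquad z_k=\big(n^{-1}b^*+\Delta_k^3V^*+\Delta_k^5F\big)(\cdot,\bar B_k),
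\end{equation}
with $|r_k|_1\le C_n(\omega_n^7+n^{-1}\omega_n^2+n^{-2})$.

The next lemma bounds sums of such terms. Its proof adapts that of \cite[Theorem 1.1]{NZ}. Put $\eta_k=\int_{t_k}^{t_{k+1}}(B_s-\bar B_k)\,ds$.

\begin{lemma}\label{sums}
Let $G\in\mathcal C_c^\infty(\R^d\times\R;\R^d)$, let $q$ be odd and $p\geq2$. Let $I$ be a disjoint union of $\nu$ runs, each consisting of at most $\ell$ consecutive indices. Let $k^-$ be the first index of the run that contains $k$. Then
\begin{equation}\label{s1}
\Big\|\,\Big|\sum_{k\in I}\big(G(\cdot,\bar B_k)-G(\cdot,B_{t_{k^-}})\big)\xi_k^q\Big|_3\Big\|_p\le c\,(\ell/n)^H\big((\nu\ell)^{1/2}+\nu\ell^H\big).
\end{equation}
If $\nu=1$, then moreover
\begin{gather}
\Big\|\sum_{k\in I}\xi_k^q\Big\|_p+\Big\|\,\Big|\sum_{k\in I}G(\cdot,\bar B_k)\xi_k^q\Big|_3\Big\|_p\le c\,\ell^{1/2},\label{s2}\\
\Big\|\,\Big|\sum_{k\in I}G(\cdot,\bar B_k)\eta_k\Big|_3\Big\|_p\le c\,\big(n^{-1-H}\ell^{1/2}+n^{-1-2H}\ell\big).\label{s3}
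\end{gather}
\end{lemma}
\begin{proof}
We may assume that $p>d$. By the embedding $W^{4,p}\subset\mathcal C^3$ and Fubini's theorem, it suffices to prove the bounds at a fixed $x$, uniformly in $x$, with $G$ replaced by a component $g(y)$ of one of its $x$-derivatives. Since $q$ is odd, $\xi_k^q$ is a linear combination of the $\mathrm{He}_a(\xi_k)$ with $1\le a\le q$.

Let $u_k=g(\bar B_k)-g(B_{t_{k^-}})$. Both arguments have variance at most $1$, and their difference has $L^2$ norm at most $(\ell/n)^H$. So $\|u_k\|_{q,p}\le c(\ell/n)^H$. Apply (\ref{ibp}) to $u_k\mathrm{He}_a(\xi_k)$ and sum over $k$. By Lemma \ref{meyer}, the terms with $r\ge1$ contribute at most $c(\nu\ell)^{1/2}(\ell/n)^H$. The term with $r=0$ is $\sum_kD^a_{e_k}u_k$. It is bounded by
$$c\sum_{k\in I}\big(|\E[\bar B_k\xi_k]|+|\E[B_{t_{k^-}}\xi_k]|\big),$$
because these covariances have modulus at most $1$. For $s\le t_k$,
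\begin{align*}
2\,\E[\bar B_k\Delta_k]&=t_{k+1}^{2H}-t_k^{2H},\\
2\,\E[B_s\Delta_k]&=\big(t_{k+1}^{2H}-t_k^{2H}\big)-\big((t_{k+1}-s)^{2H}-(t_k-s)^{2H}\big).
\end{align*}
These positive differences telescope. So each run contributes at most $c\,n^H(\ell/n)^{2H}=c\,\ell^H(\ell/n)^H$, which proves (\ref{s1}).

The first bound in (\ref{s2}) is Lemma \ref{meyer} with $v_k=1$. The second follows from the first and (\ref{s1}).

For (\ref{s3}), write $\eta_k=n^{-1-H}B(f_k)$. Then $n^{-H}B(f_k)$ is an average, with signs, of increments of $B$ over subintervals of $[t_k,t_{k+1}]$. Increments over non-overlapping intervals are negatively correlated, so the modulus of their covariance increases with the intervals. Hence $|\langle f_k,f_l\rangle|\le|\rho(k-l)|$. Also $|\E[B_r(B_t-B_s)]|\le|t-s|^{2H}$ for all $r,s,t$, and so $|\E[\bar B_kB(f_k)]|\le n^{-H}$. Now apply Lemma \ref{meyer} to the identity
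$$g(\bar B_k)B(f_k)=\delta\big(g(\bar B_k)f_k\big)+g'(\bar B_k)\,\E[\bar B_kB(f_k)].\qedhere$$
\end{proof}

\medskip\noindent{\bf Blocks.}
A \emph{window} is a set $\{i_0,\dots,i_0+N-1\}\subset\{0,\dots,n-1\}$. Let $m_N=\lceil\log_2N\rceil$. For $0\le m\le m_N$, its \emph{blocks of level $m$} are the sets
$$I=\{k:\ a2^{-m}\le(k-i_0)/N<(a+1)2^{-m}\},\qquad0\le a<2^m,$$
and we put $|I|=2^{-m}$. A block of level $m<m_N$ has a first half $I_1$ and a second half $I_2$, both of level $m+1$. A block of level $m_N$ has at most one element. A non-empty block satisfies $N|I|/2\le\#I\le3N|I|$.

Every run of consecutive indices in the window is a disjoint union of blocks, with at most two blocks of each level. Furthermore, if random variables $Q_I$ satisfy $\|Q_I\|_p\le c_p|I|^\beta$ for all $p$, then
\begin{equation}\label{union}
|Q_I|\le C_n|I|^{\beta'}\quad\mbox{for all blocks }I,\qquad\mbox{whenever }\beta'<\beta .
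\end{equation}
Indeed, $\E\sum_I(|Q_I|/|I|^{\beta'})^p\le c\sum_m2^{m-mp(\beta-\beta')}<\infty$ for large $p$.

Write $\Phi_{i,j}=\Theta_{j-1}\circ\dots\circ\Theta_i$, and let $\Phi_I$ be the corresponding composition over a block $I$. Put
$$Z_I=\sum_{k\in I}z_k,\qquad\Xi_I=Z_I+\tfrac12Z_I'Z_I .$$
The following lemma is deterministic.

\begin{lemma}\label{flow}
Let $0<\alpha\le1<\theta\le3\alpha$. Assume that, for all blocks and indices of the window,
$$|Z_I|_3\le K|I|^\alpha,\qquad\big|[Z_{I_1},Z_{I_2}]\big|_1\le K|I|^\theta,\qquad|r_k|_1\le KN^{-\theta}.$$
Then there is a constant $K'$, depending only on $K,\alpha,\theta,d$, such that
\begin{equation}\label{flowb}
|\Phi_I-\id-\Xi_I|_1\le K'|I|^\theta,\qquad|\Phi_{i,j}-\id|_1\le K'\big((j-i)/N\big)^\alpha
\end{equation}
for all blocks $I$ and all $i_0\le i\le j\le i_0+N$.
\end{lemma}
\begin{proof}
Here constants depend only on $K,\alpha,\theta,d$. Let $\mathcal E_I=\Phi_I-\id-\Xi_I$, and let $\eps_m$ be the maximum of $|\mathcal E_I|_1$ over level $m$. By assumption, $\eps_{m_N}\le2^\theta K2^{-m_N\theta}$.

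Let $I$ have level $m<m_N$, put $\tau=2^{-m}$, and suppose that $\eps_{m+1}\le\tau^\alpha$. Then $|\Phi_{I_1}-\id|_1\le c\tau^\alpha$. From $\Phi_I=\Phi_{I_2}\circ\Phi_{I_1}$ we get
$$\mathcal E_I=\mathcal E_{I_1}+\mathcal E_{I_2}\circ\Phi_{I_1}+\big(\Xi_{I_1}+\Xi_{I_2}\circ\Phi_{I_1}-\Xi_I\big).$$
Taylor's formula in $\mathcal C^1$ and the definition of $\Xi_I$ give
\begin{align*}
\Xi_{I_2}\circ\Phi_{I_1}&=\Xi_{I_2}+Z_{I_2}'Z_{I_1}+O(\tau^{3\alpha}+\tau^\alpha\eps_{m+1}),\\
\Xi_I&=\Xi_{I_1}+\Xi_{I_2}+\tfrac12\big(Z_{I_1}'Z_{I_2}+Z_{I_2}'Z_{I_1}\big).
\end{align*}
So the last term of $\mathcal E_I$ is $\frac12[Z_{I_1},Z_{I_2}]+O(\tau^{3\alpha}+\tau^\alpha\eps_{m+1})$. Therefore
$$\eps_m\le(2+c_1\tau^\alpha)\,\eps_{m+1}+c_1\tau^\theta .$$
Fix $\lambda\in(2^{1-\theta},1)$ and put $c_2=\max(2^\theta K,c_1/(1-\lambda))$. Choose $m_*$ such that
$$(2+c_12^{-m_*\alpha})2^{-\theta}\le\lambda,\qquad c_22^{-m_*(\theta-\alpha)}\le1 .$$
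Downward induction gives $\eps_m\le c_22^{-m\theta}$ for $\min(m_*,m_N)\le m\le m_N$. A coarser block consists of at most $2^{m_*}$ blocks of these levels. Since
\begin{equation}\label{comp}
1+|f\circ g-\id|_1\le(1+|f-\id|_1)(1+|g-\id|_1),
\end{equation}
the first bound in (\ref{flowb}) extends to all levels with a larger constant. In particular $|\Phi_I-\id|_1\le c|I|^\alpha$. For the second bound, split $\{i,\dots,j-1\}$ into non-empty blocks, at most two of each level. Each has $|I|\le2(j-i)/N$, and (\ref{comp}) concludes the proof.
\end{proof}

From now on $\theta=1+H/4$. If $H\le1/6$, we put $\alpha=1/2-H/4$. If $H>1/6$, we fix $\alpha$ with $1/2<\alpha<\min(3H,1)$. For a non-empty block, let
$$B_I=B_{t_{\min I}},\qquad S_I=\sum_{k\in I}\Delta_k^3,\qquad\mathcal R_I=Z_I-V^*(\cdot,B_I)S_I .$$

\begin{prop}\label{apriori}
Fix $T>0$ and, for each $n$, a window with $N\le Tn^{6H}$. Then
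\begin{equation}\label{SR}
|S_I|\le C_n|I|^{1/2-H/4},\qquad|\mathcal R_I|_3\le C_n(N/n)^H|I|^{1/2+H/2},\qquad|Z_I|_3\le C_n|I|^\alpha,
\end{equation}
and (\ref{flowb}) holds with $K'=C_n$.
\end{prop}
\begin{proof}
Let $\ell=\#I\geq1$. By (\ref{s2}), $\|S_I\|_p\le cn^{-3H}\ell^{1/2}\le c|I|^{1/2}$. Apply (\ref{s1}) to the cubic term of $Z_I$ and (\ref{s2}) to the quintic term. This gives
$$\big\|\,|\mathcal R_I|_3\big\|_p\le c\big(\ell/n+n^{-3H}\ell^{1/2}(\ell/n)^H+n^{-5H}\ell^{1/2}\big)\le c\,(N/n)^H|I|^{1/2+H}.$$
If $H>1/6$, we also have
$$\big\|\,|Z_I|_3\big\|_p\le c\big(\ell/n+n^{-3H}\ell^{1/2}\big)\le c\,(\ell/n)^{\min(3H,1)}\le c\,|I|^{\min(3H,1)}.$$
Now (\ref{SR}) follows from (\ref{union}).

It remains to check the last two assumptions of Lemma \ref{flow}. We may assume that $I_1$ is non-empty. Then $B_{I_1}=B_I$, and
$$[Z_{I_1},Z_{I_2}]=[Z_{I_1},Z_I]=\big[V^*(\cdot,B_I)S_{I_1}+\mathcal R_{I_1},\ V^*(\cdot,B_I)S_I+\mathcal R_I\big].$$
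The two leading terms are multiples of the same field, so their bracket vanishes. By (\ref{SR}), the other terms are at most $C_n|I|^{1+H/4}$ in $\mathcal C^1$. Finally, $|r_k|_1\le C_nN^{-\theta}$, because $N\le\min(n,Tn^{6H})$, $6H\theta<7H$ and $\theta<1+2H$.
\end{proof}

For the full window $\{0,\dots,n-1\}$, each block $I$ corresponds to a dyadic subinterval of $[0,1]$. We write $\int_I$ for the integral over this subinterval, and put
$$\zeta^n_I=n^{-1/2}\sum_{k\in I}V^*(\cdot,\bar B_k)\xi_k^3,\qquad\zeta_I=\kappa\int_IV^*(\cdot,B_s)\,dW_s .$$

\begin{lemma}\label{fields}
Fix a level $m$. Then $(B,(\zeta^n_I)_I)\law(B,(\zeta_I)_I)$, where $I$ runs over level $m$ and the fields carry the norm $|\cdot|_1$.
\end{lemma}
\begin{proof}
For $\mu\ge m$, let
$$\zeta_I^{n,\mu}=\sum_{I'}V^*(\cdot,B_{I'})\,n^{-1/2}\sum_{k\in I'}\xi_k^3,$$
where $I'$ runs over the blocks of level $\mu$ contained in $I$. By (\ref{s1}) and $H<1/2$,
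$$\limsup_{n}\big\|\,|\zeta^n_I-\zeta^{n,\mu}_I|_1\big\|_2\le c\,2^{-\mu H}.$$
By Proposition \ref{clt}, the $\zeta^{n,\mu}_I$ converge in law, jointly with $B$, to Riemann sums of the integrals $\zeta_I$. As $\mu\to\infty$, these sums converge to $\zeta_I$ in $\mathcal C^1$, in probability, by the It\^o isometry and Sobolev's embedding. We conclude by \cite[Theorem 3.2]{Bi}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We use the full window, and put $\eps_n=n^{1/2-3H}$.

\smallskip\noindent(1) \emph{The error equation.} Let
$$w_k=\eps_n^{-1}\big(\Delta_k^3V^*+\Delta_k^5F-\eta_k\,\partial_yb^*\big)(\cdot,\bar B_k).$$
Expand $b^*(x,B_s)$ around $y=\bar B_k$ and use (\ref{theta}). Up to errors bounded by $C_n(\omega_n^6+n^{-1}\omega_n^2+n^{-2})$, we obtain
\begin{align*}
A^n_{k+1}-A^n_k&=\int_{t_k}^{t_{k+1}}b^*(A^n_k,B_s)\,ds+\eps_nw_k(A^n_k),\\
A_{t_{k+1}}-A_{t_k}&=\int_{t_k}^{t_{k+1}}b^*(A_{t_k},B_s)\,ds .
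\end{align*}
The sum of these errors over $k$ is $\eps_n\,o(1)$. Indeed, $1-6H<1/2-3H$ because $H>1/6$, and $-2H<1/2-3H$ because $H<1/2$. Put
$$U^n_k=\eps_n^{-1}(A^n_k-A_{t_k}),\qquad M^n_k=\sum_{l<k}w_l(A^n_l).$$
Then, uniformly in $k$,
\begin{equation}\label{err}
U^n_k=\sum_{l<k}\int_{t_l}^{t_{l+1}}\frac{b^*(A^n_l,B_s)-b^*(A_{t_l},B_s)}{\eps_n}\,ds+M^n_k+o(1).
\end{equation}

\noindent(2) \emph{A bound on the error.} Let $w_I=\sum_{k\in I}w_k$. By (\ref{s2}) and (\ref{s3}),
$$\big\|\,|\zeta^n_I|_1\big\|_p\le c|I|^{1/2},\qquad\big\|\,|w_I-\zeta^n_I|_1\big\|_p\le c\,(n^{-2H}+n^{H-1/2})|I|^{1/2}.$$
Since $\alpha>1/2$, we can fix $\beta<1/2$ with $\alpha+\beta>1$. By (\ref{union}), $|w_I|_1\le C_n|I|^\beta$. By Proposition \ref{apriori}, $|A^n_j-A^n_i|\le C_n((j-i)/n)^\alpha$ for $i\le j$. Put
$$\Lambda_I=\sum_{k\in I}w_k(A^n_k)-w_I(A^n_{\min I}),$$
with $\Lambda_I=0$ for an empty block. This quantity vanishes at the finest level. Moreover, $\Lambda_I-\Lambda_{I_1}-\Lambda_{I_2}$ is zero if $I_2$ is empty, and otherwise
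$$|\Lambda_I-\Lambda_{I_1}-\Lambda_{I_2}|=\big|w_{I_2}(A^n_{\min I_2})-w_{I_2}(A^n_{\min I})\big|\le C_n|I|^{\alpha+\beta}.$$
Summing over all sub-blocks gives
\begin{equation}\label{young}
|\Lambda_I|\le C_n|I|^{\alpha+\beta}.
\end{equation}
Hence $|\sum_{k\in I}w_k(A^n_k)|\le C_n|I|^\beta$, and so $|M^n_j-M^n_i|\le C_n((j-i)/n)^\beta$. Gronwall's lemma and (\ref{err}) now give $\max_k|U^n_k|\le C_n$. In particular $\max_k|A^n_k-A_{t_k}|=o(1)$.

\smallskip\noindent(3) \emph{The limit of $M^n$.} Fix $m$, and let $I^0,\dots,I^{2^m-1}$ be the blocks of level $m$. Put
$$M^{n,m}_t=\sum_{a<[2^mt]}\zeta^n_{I^a}(A_{a2^{-m}}).$$
By step (2),
$$\sup_t|M^n_{[nt]}-M^{n,m}_t|\le C_n\big(2^{-m(\alpha+\beta-1)}+2^{-m\beta}\big)+o(1).$$
By Lemma \ref{fields}, $(B,M^{n,m})\law(B,M^{\infty,m})$, where $M^{\infty,m}$ is defined with $\zeta$ in place of $\zeta^n$. As $m\to\infty$, $M^{\infty,m}$ converges uniformly in probability to
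$$M_t=\kappa\int_0^tV^*(A_s,B_s)\,dW_s .$$
By \cite[Theorem 3.2]{Bi}, $(B,M^n_{[n\,\cdot]})\law(B,M)$.

\smallskip\noindent(4) \emph{Conclusion.} Since $\max_k|U^n_k|\le C_n$, we can linearize (\ref{err}). Uniformly in $t$,
$$U^n_{[nt]}=\int_0^t(b^*)'(A_s,B_s)\,U^n_{[ns]}\,ds+M^n_{[nt]}+o(1).$$
The solution of this linear equation depends continuously on $B$ and on the forcing term. So $U^n_{[n\,\cdot]}$ converges in law, jointly with $B$, to $Q_t\int_0^tQ_s^{-1}dM_s$, where $Q_t=\partial A_t/\partial x_0$. Finally,
$$\eps_n^{-1}\big[\XC_t-X_{[nt]/n}\big]=\phi'_{B_t}(A_t)\,U^n_{[nt]}+o(1)$$
uniformly in $t$. It remains to note that $J_t=\phi'_{B_t}(A_t)Q_t$ and $Q_s^{-1}V^*(A_s,B_s)=J_s^{-1}V(X_s)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We use the full window, which is allowed in Proposition \ref{apriori} because $n^{6H}=n$. Fix $m$, and define a coarse scheme by
$$Y^{n,m}_0=x_0,\qquad Y^{n,m}_{a+1}=Y^{n,m}_a+\Xi_{I^a}(Y^{n,m}_a),\qquad0\le a<2^m.$$
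By (\ref{flowb}), replacing one map $\Phi_{I^a}$ by $\id+\Xi_{I^a}$ costs at most $C_n2^{-m\theta}$. The composition of the subsequent exact maps has Lipschitz constant at most $C_n$. Making these replacements one after another, we find for $n\ge2^m$
\begin{equation}\label{coarse}
\sup_t\big|A^n_{[nt]}-Y^{n,m}_{[2^mt]}\big|\le C_n\big(2^{-m(\theta-1)}+2^{-m\alpha}\big).
\end{equation}
By (\ref{s2}), the quintic part of $Z_I$ is $o(1)$ in $\mathcal C^1$. Its cubic part is $\zeta^n_I$. So, by Lemma \ref{fields}, the fields $Z_I$ of level $m$ converge in law in $\mathcal C^1$, jointly with $B$, to
$$Z^\infty_I=\int_Ib^*(\cdot,B_s)\,ds+\zeta_I .$$
Consequently $(B,Y^{n,m})\law(B,Y^m)$, where $Y^m$ is the coarse scheme built from $Z^\infty$.

Now condition on $B$. Let $\hat b$ be the drift in (\ref{ito}). Then
$$Y^m_{a+1}=Y^m_a+\int_{I^a}\hat b(Y^m_a,B_s)\,ds+\kappa\int_{I^a}V^*(Y^m_a,B_s)\,dW_s+\varrho_a,$$
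where
$$\varrho_a=\tfrac12\big((Z^\infty_{I^a})'Z^\infty_{I^a}\big)(Y^m_a)-\frac{\kappa^2}2\int_{I^a}\big((V^*)'V^*\big)(Y^m_a,B_s)\,ds .$$
Given $W$ up to time $a2^{-m}$, both the mean and the second moment of $\varrho_a$ are $O(4^{-m})$. By Doob's inequality, the maximum of the partial sums of the $\varrho_a$ is $O(2^{-m/2})$ in $L^2$. Thus $Y^m$ is a vanishing perturbation of the Euler scheme for (\ref{ito}), whose coefficients are bounded and Lipschitz in $x$. Doob's inequality and Gronwall's lemma give
$$\E\Big[\sup_t|Y^m_{[2^mt]}-\mathcal A_t|^2\,\Big|\,B\Big]\longrightarrow0\qquad\mbox{as }m\to\infty .$$
With (\ref{coarse}) and \cite[Theorem 3.2]{Bi}, we get $(B,A^n_{[n\,\cdot]})\law(B,\mathcal A)$. Applying $\phi_{B_{[nt]/n}}$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Fix $T>0$. Put $N=[Tn^{6H}]$, $j=[nt]$ and $i=j-N$. We use the window $\{i,\dots,j-1\}$, and note that $N/n\to0$. For $i\le k\le j$, let $S_k=\sum_{l=i}^{k-1}\Delta_l^3$. By (\ref{SR}), $|S_l-S_k|\le C_n(|l-k|/N)^\alpha$.

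\smallskip\noindent(1) \emph{Truncated coefficients.} Let $\Gamma_k=\phi_{B_{t_k}}\circ\Phi_{i,k}\circ\phi_{-B_{t_i}}$ be the map that advances the scheme from step $i$ to step $k$. We claim that
\begin{equation}\label{fast}
\max_{i\le k\le j}|\Gamma_k-\psi_{S_k}|_0=o(1).
\end{equation}
The flow of $V^*(\cdot,B_t)$ is $\psi^*_s=\phi_{-B_t}\circ\psi_s\circ\phi_{B_t}$. Let $I$ be a block of a fixed level $m$. By (\ref{SR}), $Z_I=V^*(\cdot,B_t)S_I+o(1)$ in $\mathcal C^1$. So $\id+\Xi_I$ is the second-order Taylor expansion of $\psi^*_{S_I}$, up to $o(1)$. By (\ref{flowb}) and $3\alpha\geq\theta$,
$$|\Phi_I-\psi^*_{S_I}|_0\le C_n|I|^\theta+o(1).$$
As in (\ref{coarse}), it follows that
$$\max_k|\Phi_{i,k}-\psi^*_{S_k}|_0\le C_n\big(2^{-m(\theta-1)}+2^{-m\alpha}\big)+o(1).$$
Since $m$ is arbitrary and $\max_k|B_{t_k}-B_t|=o(1)$, this proves (\ref{fast}).

\smallskip\noindent(2) \emph{Original coefficients.} We now mark truncated objects with a tilde, and show that
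\begin{equation}\label{fastg}
g(\XC_t)-g\big(\psi_{S_j}(\XC_{t_i})\big)=o(1).
\end{equation}
It suffices to argue on $\{\max_k|S_k|\le\lambda\}$, for an arbitrary $\lambda>0$. By completeness, we can choose $R$ such that $|\psi_s(y)|<R-1$ for all $y\in\operatorname{supp}g$ and $|s|\le2\lambda$. Both terms in (\ref{fastg}) vanish unless one of the following holds.
\begin{itemize}
\item $y:=\psi_{S_j}(\XC_{t_i})\in\operatorname{supp}g$. Then put $x=\XC_{t_i}$.
\item $y:=\XC_t\in\operatorname{supp}g$. Then put $x=\widetilde\Gamma_j^{-1}(y)$.
\end{itemize}
In both cases $\widetilde\psi_{S_j}(x)=y+o(1)$, by (\ref{fast}) in the second case. Hence $\widetilde\psi_s(x)=\psi_{s-S_j}(y)+o(1)$, uniformly in $|s|\le\lambda$. By (\ref{fast}), with probability tending to one, this orbit and all the points $\widetilde\Gamma_k(x)$ lie in $\mathcal B_R$. They are then unaffected by the truncation. So $x=\XC_{t_i}$ and $\XC_t=\psi_{S_j}(x)+o(1)$, which gives (\ref{fastg}).

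\smallskip\noindent(3) \emph{Conclusion.} By Lemma \ref{indep}, $S_j$ differs by $o(1)$ from a variable that is independent of $\XC_{t_i}$ and converges in law to ${\rm N}(0,\kappa^2T)$. Let $\gamma_T$ be the density of this law. The functions $u\mapsto g(\psi_u(x))$, $x\in\R^d$, are uniformly bounded and uniformly equicontinuous. So (\ref{fastg}) gives
$$\E\,g(\XC_t)-\E\int_\R g\big(\psi_u(\XC_{t_i})\big)\gamma_T(u)\,du\longrightarrow0 .$$
Apply this to $g$ and to $g\circ\psi_s$. We obtain
$$\limsup_n\big|\E\,g(\psi_s(\XC_t))-\E\,g(\XC_t)\big|\le|g|_0\int_\R|\gamma_T(u-s)-\gamma_T(u)|\,du,$$
and the right-hand side tends to $0$ as $T\to\infty$.

Now let $d=1$. We may assume that $K$ lies in one component of $\{V\ne0\}$, which is a single orbit of $\psi$. Choose a continuous $g$, compactly supported in this component, with ${\bf 1}_K\le g\le1$. For large $s$, the functions $g\circ\psi_{as}$, $a=1,2,\dots$, have disjoint supports. By the first part, $\nu\limsup_n\E\,g(\XC_t)\le1$ for every integer $\nu$. Hence $P(\XC_t\in K)\to0$.
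\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
Fix $R$; it suffices to argue on $\Omega_R$. In this proof, $\XC$ and $X$ belong to the original coefficients, whereas $\phi$, $\Phi$, $V^*$ and $A$ belong to the truncated ones.

Let $j=[nt]$. Take the window of $N=[tn^{6H}/2]$ indices that ends with $j-1$. Let $I=\{i,\dots,j-1\}$ be its last block of level $m$, and put $\tau=2^{-m}$. For large $n$, we have $t-t_i\le\tau$. Consider the event
$$\Omega'=\Omega_R\cap\big\{|\XC_t-X_t|\le\tau,\ V(X_t)\ne0\big\}.$$
Call a family of events \emph{negligible} if $\lim_m\limsup_n$ of its probability is zero. We must show that $\Omega'$ is negligible.

Put $a_k=\phi_{-B_{t_k}}(\XC_{t_k})$. On $\Omega'$, we have $|a_j-A_t|\le C_n\tau+o(1)$. For $i\le k\le j$, let $\bar a_k=\Phi_{k,j}^{-1}(a_j)$. By (\ref{flowb}), $|\bar a_k-a_j|\le C_n\tau^\alpha$. The points $\phi_{B_{t_k}}(\bar a_k)$ form a trajectory of the truncated scheme that ends at $\XC_t$. On $\Omega'$, up to a negligible event, they stay within distance $1$ of $X_t$, hence in $\mathcal B_R$. Then $\bar a_k=a_k$, and in particular $a_j=\Phi_I(a_i)$.

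Put $u=a_i-A_{t_i}$ and $v=V^*(a_i,B_{t_i})$. Both are $\FF_{t_i}$-measurable. We use (\ref{flowb}), (\ref{SR}), the inequality $2\alpha\ge1/2+H/2$, and $|A_t-A_{t_i}|\le C_n\tau$. On $\Omega'$, up to a negligible event, they give
$$|u+vS_I|\le C_n\tau^{1/2+H/2}+o(1).$$
On the same event, $v$ tends to $V^*(A_t,B_t)\ne0$ as $n\to\infty$ and then $m\to\infty$. So, up to a negligible event,
$$\Omega'\subset\big\{|v|\ge\tau^{H/8},\ |u+vS_I|\le\tau^{1/2+H/4}\big\}.$$
On the event on the right, $S_I$ belongs to an $\FF_{t_i}$-measurable interval of length $2\tau^{1/2+H/8}$. By Lemma \ref{indep}, $S_I$ differs by $o(1)$ from a variable that is independent of $\FF_{t_i}$ and converges in law to ${\rm N}(0,\kappa^2t\tau/2)$. The distribution functions converge uniformly, and the limiting density is at most $c\tau^{-1/2}$. Hence the probability of this event has upper limit at most $c\tau^{H/8}$ as $n\to\infty$. Letting $m\to\infty$ completes the proof.
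\end{proof}

\end{document}
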